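\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Rexp}{\textnormal{R}_{\textnormal{exp}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Cone dimension of solvable Lie groups]{A short proof of the cone
dimension formula for solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's theorem that the asymptotic cones
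of a simply connected solvable Lie group have covering dimension equal
to the codimension of its exponential radical.

A single topological induction settles both the case of polynomial
growth and the lower bound. We need neither Pansu's theorem nor a
reduction to triangulable groups.
\end{abstract}
\maketitle

\section{Introduction}

The dimension of a Lie group as a manifold is not a quasi-isometry
invariant, but the dimension of its asymptotic cone is. For solvable
groups this invariant was studied by Gromov \cite{Gro} and Burillo
\cite{Bur}, and then computed by Cornulier \cite{C1}. The purpose of
this note is to simplify that computation.

Throughout, the dimension of a metric space is its covering dimension:
it is at most $k$ when each open cover admits an open refinement of
multiplicity at most $k+1$.

Let $G$ be a connected Lie group with a left-invariant Riemannian
distance $d$, and write $|g|=d(1,g)$. Fix a non-principal ultrafilter
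$\omega$ on the positive integers. A \emph{scale} is a sequence of real
numbers $\lambda_n\ge1$ tending to infinity. The asymptotic cone
$\Cone(G)$ at this scale consists of the sequences $x=(x_n)$ in $G$ with
$|x_n|=O(\lambda_n)$, with the distance
$d(x,y)=\lim_\omega d(x_n,y_n)/\lambda_n$, sequences at distance zero
being identified. It is a geodesic metric space. The scale used in
\cite{C1} is $\lambda_n=n$.

The \emph{exponential radical} $\Rexp G$ of a simply connected solvable
Lie group $G$ is the set of $g\in G$ such that $|g^n|=O(\log n)$. It is
a closed connected normal subgroup (Theorem \ref{osin} below).

\begin{thm}[Cornulier \cite{C1}]\label{main}
If $G$ is a simply connected solvable Lie group, then, whatever the
non-principal ultrafilter and the scale,
$$\dim\Cone(G)=\dim(G/\Rexp G).$$
\end{thm}

In \cite{C1}, the cone of $G/\Rexp G$ is identified by means of the
nilshadow construction and Pansu's theorem \cite{Pan}, and the inequality
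$\le$ is obtained by adapting a theorem of Burillo. The main difficulty
is the inequality $\ge$, because $G\to G/\Rexp G$ need not split. To
overcome it, $G$ is first replaced by a triangulable group, using Ado's
theorem and the structure of algebraic groups. An explicit lifting is
then defined in a Cartan subgroup, and shown to be Lipschitz on the cones
by length estimates in nilpotent groups. The finer description of the
cones in \cite{C2} starts from the same reduction and the same
estimates.

Our starting point is that dimension is a topological invariant, so
that a \emph{continuous} lifting between the cones is enough. Recall that
a real Lie algebra $\h$, or a connected Lie group with this Lie algebra,
is of \emph{type R} if all eigenvalues of $\ad T$ lie in $i\R$, for every
$T\in\h$.

\begin{thm}\label{product}
Let $H$ be a simply connected solvable Lie group of type R, and $W$ a
closed connected normal subgroup. At every scale, there is a
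homeomorphism
$$\Cone(H)\to\Cone(H/W)\times\R^{\dim W}$$
whose first coordinate is the natural projection. In particular,
$\Cone(H)$ is homeomorphic to $\R^{\dim H}$.
\end{thm}

We prove this in Section \ref{sec_R} by induction, removing one or two
dimensions at a time. It is then used twice. The group $G/\Rexp G$ is of
type R, so its cone is homeomorphic to a Euclidean space. Moreover, a
minimal connected subgroup $H$ of $G$ mapping onto $G/\Rexp G$ is also of
type R (Section \ref{sec_supp}). So the composite map
$$\Cone(H)\to\Cone(G)\to\Cone(G/\Rexp G)$$
has a continuous section, and this gives the inequality $\ge$ (Section
\ref{sec_lift}). The inequality $\le$ is proved in Section
\ref{sec_chains}.

The only result on the large-scale geometry of Lie groups that we quote
is the following one, which is also an input in \cite{C1}. It is due to
Osin \cite[Theorem~1.1]{Osin}; see also the earlier work of Guivarc'h
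\cite{Gui}.

\begin{thm}[Osin]\label{osin}
Let $G$ be a simply connected solvable Lie group. Then $E=\Rexp G$ is a
closed connected normal subgroup. If $|\cdot|_E$ denotes its intrinsic
Riemannian length, there is $L\ge1$ such that
$$L^{-1}\log(1+|u|_E)-L\le|u|\le L\log(1+|u|_E)+L\qquad(u\in E).$$
\end{thm}

We also use the following textbook facts.
\begin{itemize}
\item In a simply connected solvable Lie group, connected Lie subgroups
are closed and simply connected, and the quotients by those that are
normal are simply connected \cite[\S3.18]{Var}.
\item We have $\dim\R^k=k$, and passing to a closed subset does not
increase the dimension. A metric space has dimension at most $k$ if and
only if it has a sequence of open covers of multiplicity at most $k+1$,
each refining the previous one, whose meshes tend to zero
\cite[\S\S7.1, 7.3]{Eng}. (The mesh is the supremum of the diameters.)
\end{itemize}

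\begin{rem}
The last assertion of Theorem \ref{product} is known in a much more
precise form, by Pansu \cite{Pan} and Breuillard \cite{Bre}; our point is
its proof. That proof has several antecedents. Gromov \cite[5.F]{Gro}
showed that if all cones are simply connected, then large loops can be
divided into boundedly many loops of half the length, and Lemma
\ref{doubling}(i) is a variant of this idea. Cones of central extensions
were studied by Olshanskii, Osin and Sapir \cite[\S5]{OOS}, and by
Cornulier and Tessera \cite{CT}, who use the action of the cone of the
kernel and relate it to the fundamental group of the base. Jarnevic
\cite{Jar} relates the distortion of a subgroup to the connectedness of
its cone. Averaging is the usual way to trivialize a proper action of a
vector group.

As for the rest, Section \ref{sec_chains} is a shortened form of the
argument of Gromov, Burillo \cite[Theorem~16]{Bur} and Cornulier
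\cite[\S3]{C1}. The idea of lifting through a subgroup that maps onto
$G/\Rexp G$ comes from \cite[\S5]{C1}.
\end{rem}

\section{Groups of type R}\label{sec_R}

A homomorphism of connected Lie groups is Lipschitz, so it induces a
Lipschitz map between the cones. In particular, the Riemannian metric
matters only up to bilipschitz equivalence.

Let $N$ be a closed normal subgroup of a connected Lie group $G$. Give
$G/N$ the quotient metric, and let $p:\Cone(G)\to\Cone(G/N)$ be the
projection. The group $\mc N$ of sequences $(a_n)$ in $N$ with
$|a_n|=O(\lambda_n)$, lengths being measured in $G$, acts isometrically
on $\Cone(G)$ by left multiplication. We have:
\begin{itemize}
\item[(P1)] for all $x\in\Cone(G)$ and $y\in\Cone(G/N)$, there is
$x'\in p^{-1}(y)$ with $d(x,x')=d(p(x),y)$; hence $p$ is surjective and
open;
\item[(P2)] the fibers of $p$ are the orbits of $\mc N$.
\end{itemize}
For (P1), let $x'_n$ be a point of the coset $y_n$ closest to $x_n$. If
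$p(x)=p(z)$, the same choice with $y_n=Nz_n$ gives a representative
$(a_nz_n)$ of $x$ with $(a_n)\in\mc N$, whence (P2).

\begin{defn}
A closed normal subgroup $A$ of a connected Lie group $H$ is
\emph{round} if either $A\simeq\R$ is central, or $A\simeq\R^2$ and the
action of $H$ on $A$ by conjugation has image $\SO(2)$.
\end{defn}

We treat a round subgroup as a vector space. Its Euclidean norm
$\|\cdot\|$ is invariant under conjugation, and should be distinguished
from the length $|\cdot|$ in $H$. Two elements of $A$ with the same norm
are equal, opposite, or conjugate by an element of a fixed compact subset
of $H$. So there is a constant $c\ge0$ such that
\begin{equation}\label{round}
\|a\|=\|b\|\ \Longrightarrow\ |a|\le|b|+c\qquad(a,b\in A).
\end{equation}
For $r\ge1$, set
$$f(r)=\max\{\|a\|:\ a\in A,\ |a|\le r\}.$$
This function is finite, positive and non-decreasing. For instance, it
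grows like $r^2$ when $A$ is the centre of the Heisenberg group.

\begin{lem}\label{doubling}
Let $A$ be a round subgroup of $H$, and suppose that $\Cone(H/A)$ is
simply connected at every scale. Then there are constants $K,C\ge2$ such
that, for all $r\ge1$,
\begin{itemize}
\item[(i)] $f(2r)\le Kf(r)$;
\item[(ii)] every $a\in A$ with $\|a\|\le f(r)$ satisfies $|a|\le Cr$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise there are $\lambda_n\ge1$ with
$f(2\lambda_n)\ge nf(\lambda_n)$, and necessarily $\lambda_n\to\infty$.
At this scale, consider $X=\Cone(H)$, the abelian group $\mc A$ of
sequences in $A$ of length $O(\lambda_n)$, and its subgroup
$$\mc B=\{a\in\mc A:\ \lim\nolimits_\omega\|a_n\|/f(\lambda_n)<\infty\}.$$
The choice of the scale ensures that $\mc B\neq\mc A$. If $a\in\mc A$ and
$d(x,ax)<1$ for some $x\in X$, then
$\|a_n\|=\|x_n^{-1}a_nx_n\|\le f(\lambda_n)$ for $\omega$-almost all $n$,
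so $a\in\mc B$.

Therefore the image in the orbit space $X/\mc B$ of any open ball of
radius $1/2$ is an open set, disjoint from its translates by the
non-trivial elements of $\mc A/\mc B$. Thus $X/\mc B\to X/\mc A$ is a
covering map with more than one sheet. This is impossible: $X/\mc B$ is
path-connected, while $X/\mc A$ is homeomorphic to $\Cone(H/A)$ by (P1)
and (P2), hence simply connected.

(ii) Set $\varphi(r)=\max\{|a|:a\in A,\ \|a\|\le f(r)\}$. If
$\|a\|\le f(2r)$, then by (i), division with remainder along the line
through $a$ gives $a=jb+a'$, where $0\le j\le K$ is an integer,
$\|b\|=f(r)$ and $\|a'\|\le f(r)$. By \eqref{round} we have
$|b|\le r+c\le(1+c)r$. Hence
$$\varphi(2r)\le\varphi(r)+K(1+c)r.$$
Summing, we get $\varphi(2^m)\le\varphi(1)+K(1+c)2^m$ for all integers
$m\ge0$. As $\varphi$ is non-decreasing, (ii) follows.
\end{proof}

\begin{prop}\label{step}
Under the assumptions of Lemma \ref{doubling}, there is at every scale a
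homeomorphism $\Cone(H)\to\Cone(H/A)\times A$ whose first coordinate is
the projection $p$.
\end{prop}

\begin{proof}
Define $X=\Cone(H)$ and $\mc A$ as above, at the given scale. We first
make $A$ act on $X$. By (i), the formula
$$\theta(a)=\lim\nolimits_\omega a_n/f(\lambda_n)$$
defines a homomorphism $\theta:\mc A\to A$. By (ii), its image contains
the unit ball, so it is surjective. For $a\in\mc A$ and $x\in X$, the
elements $b_n=x_n^{-1}a_nx_n$ of $A$ satisfy
$$\lim\nolimits_\omega|b_n|/\lambda_n=d(x,ax),\qquad
\lim\nolimits_\omega\|b_n\|/f(\lambda_n)=\|\theta(a)\|.$$
Let $m\ge0$ be an integer. By (i), we have
$f(2^m\lambda_n)\le K^mf(\lambda_n)$ and, for large $n$,
$K^{-m}f(\lambda_n)\le f(2^{-m}\lambda_n)$. Applying to $b_n$ the
definition of $f$ and (ii) respectively, we obtain
\begin{align}
d(x,ax)<2^m\ &\Longrightarrow\ \|\theta(a)\|\le K^m,\label{proper}\\
\|\theta(a)\|<K^{-m}\ &\Longrightarrow\ d(x,ax)\le2^{-m}C.\label{cont}
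\end{align}
By \eqref{cont}, the kernel of $\theta$ acts trivially on $X$, and the
resulting isometric action $(v,x)\mapsto v\cdot x$ of $A$ on $X$ is
continuous. By (P2), its orbits are the fibers of $p$.

We now select a point in each orbit by taking a barycentre. Fix $o\in X$
and set
$$w_x(v)=e^{-d(o,\,v\cdot x)},\qquad
\beta(x)=\frac{\int_Av\,w_x(v)\,dv}{\int_Aw_x(v)\,dv}\in A,$$
where $dv$ is Lebesgue measure. By \eqref{proper}, $w_o(v)\le e^{-2^m}$
whenever $\|v\|>K^m$, so $(1+\|v\|)w_o(v)$ is integrable. Since
$0<w_x\le e^{d(o,x)}w_o$, the map $\beta:X\to A$ is well defined, and it
is continuous by dominated convergence. A change of variable gives
$\beta(v\cdot x)=\beta(x)-v$.

The map $x\mapsto\beta(x)\cdot x$ is therefore constant on orbits, and
can be written $s\circ p$. Here $s$ is a section of $p$ with
$\beta\circ s=0$, and it is continuous because $p$ is open and
surjective. So $(p,\beta):X\to\Cone(H/A)\times A$ has the continuous
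inverse $(y,v)\mapsto(-v)\cdot s(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We argue by induction on $\dim H$, for all $W$ and all scales at once.
There is nothing to prove if $W$ is trivial.

Otherwise, $W$ contains a round subgroup $A$ of $H$. Indeed, let
$\mk w\subset\h$ be the Lie algebras. Lie's theorem gives a non-zero
$Z\in\mk w\otimes\C$ and a linear form $\alpha$ with $[T,Z]=i\alpha(T)Z$
for all $T\in\h$, and $\alpha$ is real because $\h$ is of type R. If
$\alpha=0$, we can take $Z$ real, and it spans a central ideal $\mk a$.
If $\alpha\ne0$, the real and imaginary parts of $Z$ form a basis of an
ideal $\mk a$, on which $\ad T$ is $\alpha(T)$ times a fixed quarter
turn. The identity $[T,T]=0$ then forces $\alpha$ to vanish on $\mk a$,
so $\mk a$ is abelian. In both cases $A=\exp\mk a$ is closed and simply
connected, and hence round.

The group $H/A$ is simply connected, solvable and of type R. By
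induction, its cones at all scales are homeomorphic to a Euclidean space,
so they are simply connected. Proposition \ref{step}, followed by the
induction hypothesis for $W/A\subset H/A$, yields homeomorphisms
$$\Cone(H)\simeq\Cone(H/A)\times A\simeq
\Cone(H/W)\times\R^{\dim(W/A)}\times A,$$
compatible with the projections to $\Cone(H/W)$.
\end{proof}

\section{Chains and the upper bound}\label{sec_chains}

From now on, $G$ is a simply connected solvable Lie group, $E=\Rexp G$,
and $p:\Cone(G)\to\Cone(G/E)$ is the projection, at a fixed scale.

\begin{defn}
Let $r>0$. An \emph{$r$-chain} in a metric space is a finite sequence in
which consecutive points are at distance at most $r$. The
\emph{$r$-components} of a subset are its classes for the relation of
being joined by an $r$-chain within that subset.
\end{defn}

Note that the $r$-components of an open set are open.

\begin{lem}\label{chain}
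If $U\subset\Cone(G/E)$ has diameter at most $r$, then every
$r$-component of $p^{-1}(U)$ has diameter at most $4L^2r$, where $L$ is
the constant of Theorem \ref{osin}.
\end{lem}

\begin{proof}
For $u_1,\dots,u_m\in E$ we have
$1+|u_1\cdots u_m|_E\le m\max_i(1+|u_i|_E)$. So Theorem \ref{osin} gives
\begin{equation}\label{ultra}
|u_1\cdots u_m|\le L^2\max_i|u_i|+L\log m+L^3+L.
\end{equation}
Let $x^0,\dots,x^m$ be an $r$-chain in $p^{-1}(U)$. By (P1), each $x^i$
is within distance $r$ of a point $z^i$ in the fiber of $x^0$, with
$z^0=x^0$. The $z^i$ form a $3r$-chain, and by (P2) they have
representatives such that $(z^{i-1}_n)^{-1}z^i_n\in E$ for all $i$ and
$n$. Apply \eqref{ultra} to these $m$ elements, divide by $\lambda_n$,
and take the limit along $\omega$, with $m$ fixed. We get
$d(z^0,z^m)\le3L^2r$, so $d(x^0,x^m)\le4L^2r$.
\end{proof}

\begin{cor}\label{upper}
We have $\dim\Cone(G)\le\dim\Cone(G/E)$.
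\end{cor}

\begin{proof}
Suppose that $\dim\Cone(G/E)\le k$. Choose open covers $\mc U_j$ of this
space, of multiplicity at most $k+1$ and mesh at most $r_j$, where
$r_j>0$ decreases to $0$ and $\mc U_{j+1}$ refines $\mc U_j$. Let
$\mc V_j$ consist of the $r_j$-components of the sets $p^{-1}(U)$, for
$U\in\mc U_j$. This is an open cover of $\Cone(G)$ of multiplicity at
most $k+1$, and its mesh tends to $0$ by Lemma \ref{chain}. If
$U'\subset U$, an $r_{j+1}$-chain in $p^{-1}(U')$ is an $r_j$-chain in
$p^{-1}(U)$; so $\mc V_{j+1}$ refines $\mc V_j$. Hence
$\dim\Cone(G)\le k$.
\end{proof}

\section{Supplements to the exponential radical}\label{sec_supp}

Let $\mk e\subset\g$ be the Lie algebras of $E\subset G$. The examples of
\cite[\S4]{C1} show that $\mk e$ need not have a complementary
subalgebra. The following substitute is obtained by a Frattini-type
argument.

\begin{lem}\label{supp}
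Let $\h$ be a subalgebra of $\g$ of minimal dimension such that
$\h+\mk e=\g$. Then $\h$ is of type R.
\end{lem}

\begin{proof}
Let $T\in\h$. Write $\h=\h_-\oplus\h_0\oplus\h_+$, grouping the
generalized eigenspaces of $\ad T$ according to the sign of the real part
of the eigenvalue. As $\ad T$ is a derivation, $\h_0$ is a subalgebra.

If $V\in\h_-$, then $e^{t\ad T}V=O(e^{-\delta t})$ as $t\to+\infty$, for
some $\delta>0$. In the identity
$$(\exp V)^n=\exp(-tT)\,\exp(ne^{t\ad T}V)\,\exp(tT),$$
take $t=\delta^{-1}\log n$. The middle factor stays bounded and the other
two have length $O(\log n)$, so $\exp V\in E$. This holds for all
$V\in\h_-$, so $\h_-\subset\mk e$. Replacing $T$ by $-T$, we get
$\h_+\subset\mk e$. Thus $\h_0+\mk e=\g$, and $\h_0=\h$ by minimality.
\end{proof}

\section{Liftings}\label{sec_lift}

\begin{proof}[Proof of Theorem \ref{main}]
Set $k=\dim(G/E)$. Let $H$ be the connected subgroup of $G$ with Lie
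algebra $\h$ as in Lemma \ref{supp}, endowed with its own Riemannian
distance. It is simply connected, solvable and of type R, and it maps
onto $G/E$. The kernel $W=H\cap E$ is connected, because $H/W\simeq G/E$
is simply connected.

Being a quotient of $H$, the group $G/E$ is of type R. By Theorem
\ref{product}, $\Cone(G/E)$ is homeomorphic to $\R^k$, and Corollary
\ref{upper} gives $\dim\Cone(G)\le k$.

Let $\iota:\Cone(H)\to\Cone(G)$ be the Lipschitz map induced by the
inclusion. Then $q=p\circ\iota$ is the projection
$\Cone(H)\to\Cone(H/W)$, which has a continuous section $s$ by Theorem
\ref{product}. So $\sigma=\iota\circ s$ is a continuous section of $p$.
It is thus a homeomorphism from $\Cone(G/E)\simeq\R^k$ onto the closed
subset $\{x:\sigma(p(x))=x\}$ of $\Cone(G)$. Hence $\dim\Cone(G)\ge k$.
\end{proof}

\begin{rem}
The section $\sigma$ is automatically a bilipschitz embedding, so that we
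also recover \cite[Theorem~5.1]{C1} for simply connected groups. Indeed,
the fibers of $q$ are connected by Theorem \ref{product}. Those of $p$
are totally disconnected by Lemma \ref{chain}, since a connected set has
a single $r$-component for every $r>0$. So $\iota$ is constant on the
fibers of $q$, that is, $\iota=\sigma\circ q$. As $\iota$ is Lipschitz,
(P1) applied to $q$ shows that $\sigma$ is Lipschitz; and it has the
Lipschitz left inverse $p$.
\end{rem}

\end{document}
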